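\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\E}{{\mathbb E}}
\newcommand{\bS}{{\mathbb S}}
\renewcommand{\H}{{\mathbb H}}
\newcommand{\1}{{\mathbf 1}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\SLE}{\mathrm{SLE}}
\def\br#1{\left(#1\right)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{A short proof of the five-point formula for critical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Beliaev and Izyurov on the probability that
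the percolation cluster of a boundary interval comes close to both a boundary point
and an interior point. The proof stops an unconditioned $\SLE(6)$ at a time when the
two events have become almost independent.
\end{abstract}

\maketitle

\section{Introduction}

Conformal Field Theory predicts exact formulas for many connection probabilities in
planar critical percolation. The best known is Cardy's crossing formula \cite{Cardy},
which Smirnov \cite{Smirnov} proved for the triangular lattice. The resulting
description of interfaces by $\SLE(6)$ allowed Lawler, Schramm and Werner \cite{LSW}
to find the one-arm exponent $5/48$. Simmons, Kleban and Ziff \cite{SKZ,SZK} predicted
formulas involving boundary and interior points at once, and Beliaev and Izyurov
\cite{BI} proved one of them, the five-point formula below, and deduced a factorization
identity from it. Conijn \cite{Conijn} used their theorem as an input to obtain lattice
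versions. More recently Cai \cite{Cai} extended the factorization identity, which
corresponds to a degenerate case of the five-point formula, to conformal loop ensembles
with $\kappa\in(4,8)$. In this note we give a simpler proof of the five-point formula.

We work in the scaling limit of critical site percolation on the triangular lattice.
Thus the probabilities below are the limits of their lattice counterparts as the mesh
tends to zero, and they are conformally invariant; see \cite{Smirnov,CN06,CN07,LSW}.
Fix real points $u_1<u_2<u_3$ and a point $w$ of the upper half-plane $\H$. Let $K$ be
the union of $[u_1,u_2]$ and the open clusters in $\H$ that touch it. Write $r(w)$ for
the conformal radius at $w$ of the component of $\H\setminus K$ containing $w$, and put
$$
A_s:=\{r(w)<e^{-s}\},\qquad
E_\varepsilon:=\{\mathrm{dist}(K\cap\R,u_3)<\varepsilon\},\qquad
\lambda:=\tfrac{5}{48}.
$$
The five-point function is the iterated limit
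\begin{equation}\label{defF}
F(u_1,u_2,u_3,w):=\lim_{s\to\infty}e^{\lambda s}\,
\lim_{\varepsilon\to0}\P[A_s\mid E_\varepsilon].
\end{equation}
Let $\psi$ map $\H$ conformally onto $\bS=\{\Re z>0,\ 0<\Im z<1\}$ and send
$u_1,u_2,u_3$ to $i,0,\infty$. Put $\Phi:={}_2F_1(-\frac12,-\frac13;\frac76;\,\cdot\,)$ and
$$
G(x,y):=\frac{e^{\pi x/3}\,\Phi(e^{-2\pi x})}{\sinh^{1/3}\pi x}
\br{\frac{\sinh^2\pi x\,\sin^2\pi y}{\sinh^2\pi x+\sin^2\pi y}}^{11/96}.
$$

\begin{theorem}[{\cite[Theorem 1.1]{BI}}]\label{ThmF}
The inner limit in \eqref{defF} exists for every $s$, the outer limit exists, and
\begin{equation}\label{EqF}
F(u_1,u_2,u_3,w)=K_5\,|\psi'(w)|^{5/48}\,G(\Re\psi(w),\Im\psi(w)),
\end{equation}
where $K_5=K_4(\pi/2)^{5/48}/\Phi(1)$ and $K_4=18/(5\pi)$.
\end{theorem}

The proof in \cite{BI} first obtains sharp asymptotics for $\P[A_s]$ from the spectral
theory of a singular differential operator. It then identifies the interface conditioned
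on $E_\varepsilon$, in the limit, with an $\SLE(6,2,-2)$ and derives a partial
differential equation for $F$. Finally, it compares $F$ with the predicted solution in
each of three ways in which the curve can end, and obtains uniform integrability from
dimension estimates for SLE.

We never follow the curve to its end. Take $u_3=\infty$ and consider
\begin{equation}\label{defxi}
\xi:=\frac{|w-u_1|+|w-u_2|}{u_2-u_1}.
\end{equation}
If $\xi$ is close to $1$, then $w$ is close to $[u_1,u_2]$, and an open semi-circuit
around $w$ makes $A_s$ and $E_\varepsilon$ almost independent, uniformly in $s$ and in
small $\varepsilon$. So we run an ordinary $\SLE(6)$ until $\xi$ drops to $1+\delta$ or
$u_1$ is swallowed. Up to that time the conformal radius at $w$ decreases by at most a
deterministic factor, which makes the limits easy to take. No conditioned process or
case analysis is needed, and a recursion for moments replaces the spectral theory.
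The outside inputs are Cardy's formula, the Markov property of the interface, the
boundary value problem of \cite{LSW}, Harris' inequality and the Russo--Seymour--Welsh
(RSW) theorem. The last two are not invoked in \cite{BI}; for them see \cite{Werner}.
No result of \cite{BI} is used.

Several ingredients have earlier sources. The explicit answer is due to \cite{SZK}, and
its product form \eqref{product} is the one used in \cite{Conijn}. Lemma \ref{lemma4pt}
is \cite[Lemma 2.2]{BI}, and Lemma \ref{lemmaMart} is equivalent to the fact, used in
\cite{SZK,BI}, that the answer solves their differential equation; we prove both
directly. Decoupling by open circuits goes back to Kesten \cite{Kesten} and is applied
to these same events in \cite{Conijn}. Our contribution is the stopping rule and the way
it combines these ingredients.

Section \ref{ThreeFour} treats the two events separately. Theorem \ref{ThmF} is proved
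in Section \ref{FivePt}, and Section \ref{Factorization} deduces the factorization
identity.

\section{The three- and four-point functions}\label{ThreeFour}

We need only the leading term of Cardy's formula \cite{Cardy,Smirnov}. If
$x_1,\dots,x_4$ are boundary points of $\H$ in cyclic order, then the probability of an
open crossing between the arcs $(x_1,x_2)$ and $(x_3,x_4)$ is a function of the
cross-ratio $\chi$, and it is asymptotic to
\begin{equation}\label{Cardy}
\frac{3\Gamma(2/3)}{\Gamma(1/3)^2}\,\chi^{1/3}\qquad\text{as}\quad
\chi:=\frac{(x_2-x_1)(x_4-x_3)}{(x_3-x_1)(x_4-x_2)}\to0 .
\end{equation}
In particular, with $K_3:=3\cdot2^{1/3}\Gamma(2/3)/\Gamma(1/3)^2$,
\begin{equation}\label{ThreePt}
C(u_1,u_2,u_3):=\lim_{\varepsilon\to0}\varepsilon^{-1/3}\,\P[E_\varepsilon]
=K_3\br{\frac{u_2-u_1}{(u_3-u_1)(u_3-u_2)}}^{1/3}.
\end{equation}

We turn to $A_s$. In the unit disc, consider the cluster of a boundary arc of length
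$2\theta$, where $0<\theta\le\pi$. Let $h(\theta,s)$ be the probability that the
conformal radius of its complement at the origin is at most $e^{-s}$. Clearly $h$ is
nondecreasing in $\theta$, and $h(\theta,0+)=1$ since the cluster almost surely enters
the disc. By \cite[(2.3) and Lemmas 2.2, 2.3]{LSW}, where the angle is twice ours, $h$
is smooth on $(0,\pi)\times(0,\infty)$ and satisfies
\begin{equation}\label{hPDE}
\partial_sh=\cL h,\qquad
\cL:=\tfrac34\partial_\theta^2+\tfrac12\cot\theta\,\partial_\theta ,
\end{equation}
and for every $s>0$
\begin{equation}\label{hBC}
h(0+,s)=0,\qquad
\int_s^{s+1}\big(h(\pi,s')-h(\theta,s')\big)\,ds'=o(\pi-\theta)
\quad\text{as }\theta\uparrow\pi .
\end{equation}
Now let $\theta$ be the angle under which $[u_1,u_2]$ is seen from $w$. The harmonic
measure of this interval is $\theta/\pi$ and the conformal radius of $\H$ at $w$ is
$2\,\Im w$, so
\begin{equation}\label{PA}
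\P[A_s]=h\big(\theta,\,s+\log(2\,\Im w)\big).
\end{equation}

\begin{lemma}\label{lemma4pt}
For every $\theta\in(0,\pi)$ one has
$e^{\lambda s}h(\theta,s)\to K_4\sin^{1/3}(\theta/2)$ as $s\to\infty$.
\end{lemma}

\begin{proof}
We use the variable $\eta=\sin^2(\theta/2)\in(0,1)$ and write $\omega=\eta(1-\eta)$.
Then $\cL=\frac34\omega^{1/6}\partial_\eta\,\omega^{5/6}\partial_\eta$, and the
functions $\phi_n=\eta^{n+1/6}$ satisfy
\begin{equation}\label{triangular}
(\cL+\lambda)\phi_n=\tfrac34n\br{(n+\tfrac16)\phi_{n-1}-(n+1)\phi_n},
\qquad n=0,1,2,\dots
\end{equation}

We first check that we may integrate by parts. Let $0<s_1<s_2\le s_1+1$ and
$f=\int_{s_1}^{s_2}h\,ds$. Since $\cL f=h(\cdot,s_2)-h(\cdot,s_1)$ is bounded, the
nonnegative function $\omega^{5/6}f'$ has finite limits at $0$ and $1$. Its limit at $1$
is zero. Otherwise $f(1)-f(\eta)$ would be at least of order $(1-\eta)^{1/6}$, whereas by
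\eqref{hBC} it is $o((1-\eta)^{1/2})$. Also $f(0+)=\phi_n(0)=0$, and
$\omega^{5/6}\phi_n'$ is bounded and vanishes at $1$. Hence
\begin{equation}\label{Green}
\int_0^1(\phi_n\cL f-f\cL\phi_n)\,\omega^{-1/6}d\eta
=\tfrac34\Big[\omega^{5/6}(\phi_nf'-f\phi_n')\Big]_0^1=0 .
\end{equation}

Consider the measure $\mu_s:=e^{\lambda s}h(\cdot,s)(1-\eta)^{-1/6}d\eta$ on $[0,1]$.
Its moments are $m_n(s)=e^{\lambda s}\int_0^1h\,\phi_n\,\omega^{-1/6}d\eta$, so
\eqref{triangular} and \eqref{Green} give
$$
m_n'=\tfrac34n\br{(n+\tfrac16)m_{n-1}-(n+1)m_n}.
$$
Thus $m_0\equiv\int_0^1(1-\eta)^{-1/6}d\eta=\frac65$. By induction every $m_n$ converges
as $s\to\infty$, with $m_n(\infty)=\frac{n+1/6}{n+1}\,m_{n-1}(\infty)$. These limits are
the moments of $K_4\,\eta^{1/6}(1-\eta)^{-1/6}d\eta$, whose mass is
$K_4\Gamma(\frac76)\Gamma(\frac56)=K_4\frac\pi3=\frac65$. So $\mu_s$ converges weakly to
this measure. Being monotone in $\eta$, the function $e^{\lambda s}h$ lies at each point
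between its weighted averages over short intervals to the left and to the right. It
therefore converges to $K_4\eta^{1/6}$ pointwise on $(0,1)$.
\end{proof}

\begin{rem}
Behind \eqref{triangular} is the classical fact that $\cL$ has eigenfunctions
$\eta^{1/6}$ times Jacobi polynomials; see \cite{Zhan} for a similar use of orthogonal
polynomials in SLE. For $\theta=\pi$ the whole law of the conformal radius was found
in \cite{SSW}.
\end{rem}

\section{The five-point function}\label{FivePt}

Under M\"obius maps of $\H$, both sides of \eqref{EqF} are covariant with weight
$\lambda$ at $w$. We may therefore take $u_3=\infty$. Then $E_\varepsilon$ is the event
$$
E(I):=\{K\cap I\neq\emptyset\}
$$
for a set $I=I_\varepsilon=\R\setminus[p_-,p_+]$, where $p_\pm\to\pm\infty$ as
$\varepsilon\to0$.

We begin by rewriting the answer. Define $\Psi$ on $[1,\infty)$ by
$$
\Psi(\cosh t):=e^{t/3}\,\Phi(e^{-2t})/\Phi(1),\qquad t\ge0 .
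$$
The series for $\Phi$ converges absolutely on $[0,1]$, and
$\Phi(1)=\Gamma(\frac76)/(\Gamma(\frac53)\Gamma(\frac32))>0$. So $\Psi$ is continuous,
$\Psi(1)=1$, and $\Psi(\xi)/\xi^{1/3}$ is bounded. Moreover
\begin{equation}\label{ODE}
(\xi^2-1)\Psi''(\xi)+\tfrac29\Psi(\xi)=0,\qquad \xi>1 .
\end{equation}
Indeed, in the variable $t$ this reads
$(1-e^{-2t})(\Psi_{tt}+\frac29\Psi)=(1+e^{-2t})\Psi_t$. For a series
$\sum_{n\ge0} c_ne^{(1/3-2n)t}$ it amounts to
$(n+1)(n+\frac76)c_{n+1}=(n-\frac12)(n-\frac13)c_n$, the recursion that defines $\Phi$.

With $\xi$ as in \eqref{defxi}, formula \eqref{EqF} is equivalent to
\begin{equation}\label{product}
F=K_4\,(2\,\Im w)^{-\lambda}\sin^{1/3}(\theta/2)\,\Psi(\xi).
\end{equation}
To see this, normalize $[u_1,u_2]=[0,1]$ and put $z=x+iy=\psi(w)$, so that
$w=\cosh^2(\pi z/2)$. Then $\xi=|w|+|w-1|=\cosh\pi x$ and $|w|-|w-1|=\cos\pi y$. Setting
$S^2=\sinh^2\pi x+\sin^2\pi y=4|w||w-1|$, we have
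$$
|\psi'(w)|=\frac{2}{\pi S},\qquad 2\,\Im w=\sinh\pi x\,\sin\pi y,\qquad
\sin\frac\theta2=\frac{\sin\pi y}{S},
$$
the last by the law of cosines. Substituting these into \eqref{product} gives \eqref{EqF}.

Our first lemma says that the two events decouple when $\xi$ is close to $1$. Call $I$
\emph{far} from $[u_1,u_2]$ if the distance between them is at least $u_2-u_1$.

\begin{lemma}\label{lemmaInd}
There are constants $c(\delta)$, defined for small $\delta>0$ and tending to $1$ as
$\delta\to0$, with the following property. If $\xi\le1+\delta$ and $I$ is far from
$[u_1,u_2]$, then for all $s\in\R$
$$
\P[A_s]\,\P[E(I)]\le\P[A_s\cap E(I)]\le c(\delta)\,\P[A_s]\,\P[E(I)].
$$
\end{lemma}

\begin{proof}
We may assume $[u_1,u_2]=[0,1]$, and it suffices to argue on a lattice of small mesh.
Both events are increasing, so the lower bound is Harris' inequality.

The ellipse $\{\xi\le1+\delta\}$ lies within distance $\delta^{1/2}$ of its focal
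segment, so $|w-v|\le\delta^{1/2}$ for some $v\in[0,1]$. Let $B_1$ and $B_2$ be the
events that the half-annuli
$$
\{z\in\H:2\delta^{1/2}<|z-v|<\delta^{1/4}\}\quad\text{and}\quad
\{z\in\H:2\delta^{1/4}<|z-v|<\tfrac13\},
$$
respectively, contain an open semi-circuit, that is, an open path around $v$ with both
ends on $\R$. By RSW, $\P[B_1\cap B_2]\ge1/c(\delta)$ for all small meshes, with
$c(\delta)\to1$.

Such a semi-circuit $\Gamma$ has at least one end in $[0,1]$, so $\Gamma\subset K$. An
open path going to $[0,1]$ can be stopped on its first visit to $\Gamma$ and continued
along $\Gamma$. Hence the part of $K$ on either side of $\Gamma$ does not depend on the
sites on the other side. Since $w$ is inside $\Gamma$ and $I$ is outside,
$A_s\cap B_1$ is determined by the sites in $\{|z-v|<\delta^{1/4}\}$, and
$E(I)\cap B_2$ by those in $\{|z-v|>2\delta^{1/4}\}$. These two events are therefore
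independent, and Harris' inequality gives
$$
\P[A_s\cap E(I)]\,\P[B_1\cap B_2]\le\P[A_s\cap B_1]\,\P[E(I)\cap B_2]
\le\P[A_s]\,\P[E(I)].\qedhere
$$
\end{proof}

Now explore the interface from $u_2$ to $\infty$ that has open sites on its left. It is
a chordal $\SLE(6)$ \cite{Smirnov,CN07}: its Loewner maps satisfy
$\partial_tg_t=2/(g_t-W_t)$, where $W$ is a Brownian motion from $u_2$ with
$d\langle W\rangle=6\,dt$. Let $\cF_t$ be its filtration, and put $V_t=g_t(u_1)$ and
$Z_t=g_t(w)$. We use the domain Markov property (see \cite{CN06} and
\cite[Section 2]{LSW}) in the following form.
\begin{itemize}
\item[(M)] Let $\sigma$ be a finite stopping time. On the event that none of
$u_1,w,p_\pm$ has been swallowed by time $\sigma$, the conditional law of
$\big(|g_\sigma'(w)|\,r(w),\,\1_{E(I)}\big)$ given $\cF_\sigma$ is the law of
$\big(r(Z_\sigma),\,\1_{E(g_\sigma(I))}\big)$ for the cluster of $[V_\sigma,W_\sigma]$.
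\end{itemize}

Consider the triangle with vertices $V,W,Z$, and denote its sides by
$$
L=W-V,\qquad a=|Z-V|,\qquad b=|Z-W|.
$$
Let $\theta,\alpha,\beta$ be the angles opposite to $L,a,b$, and let $\xi=(a+b)/L$. At
time $0$ this agrees with our earlier use of $\theta$ and $\xi$. By the law of sines,
\begin{equation}\label{trig}
\xi=\frac{\sin(\alpha+\theta/2)}{\sin(\theta/2)},\qquad
\xi^2-1=\frac{\sin\alpha\,\sin\beta}{\sin^2(\theta/2)},\qquad
\frac{\xi-1}{\xi+1}=\tan\frac\alpha2\,\tan\frac\beta2 .
\end{equation}
Let $\rho_t=2\,\Im Z_t/|g_t'(w)|$ be the conformal radius of the unexplored domain at
$w$, and let $\tau_t=\log(\rho_0/\rho_t)$. Lemma \ref{lemma4pt} and \eqref{Cardy}
suggest the processes
$$
M:=\rho^{-\lambda}\sin^{1/3}(\theta/2),\qquad N:=L^{1/3}.
$$

\begin{lemma}\label{lemmaMart}
Until $u_1$ or $w$ is swallowed, the processes
$$
N,\qquad R:=(abL)^{1/3}\rho^{1/12},\qquad H:=MN\,\Psi(\xi)
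$$
are local martingales.
\end{lemma}

\begin{proof}
Put $\ell=1/L$ and $\nu=1/(Z-W)=-e^{i\alpha}/b$. The Loewner equation and It\^o's
formula give
\begin{equation}\label{Loewner}
\begin{aligned}
d\log L&=\ell\,dW-\ell^2dt, & d\log(Z-W)&=-\nu\,dW-\nu^2dt,\\
d\log(Z-V)&=2\ell\nu\,dt, & d\tau&=4(\Im\nu)^2dt .
\end{aligned}
\end{equation}
Hence both $\log N^3$ and $\log R^3$ have differentials of the form $k\,dW-k^2dt$, with
$k=\ell$ and $k=\Re(\ell-\nu)$ respectively. As $d\langle W\rangle=6\,dt$, it follows
that $N$ and $R$ are local martingales. (They belong to the family described in
\cite{SW}.)

For $H$, set $dX=b^{-1}\sin\alpha\,dW$, so that $d\langle X\rangle=\frac32d\tau$. We have
$\alpha=\pi-\arg(Z-W)$ and $\beta=\arg(Z-V)$, and
$$
\frac{b}{L\sin\alpha}=\frac{\sin\beta}{\sin\alpha\,\sin\theta}=\cot\alpha+\cot\theta .
$$
The imaginary parts of \eqref{Loewner} therefore give
\begin{equation}\label{angles}
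d\alpha=-dX+\tfrac12\cot\alpha\,d\tau,\qquad
d\beta=-\frac{b\,d\tau}{2L\sin\alpha},\qquad
d\theta=dX+\tfrac12\cot\theta\,d\tau .
\end{equation}
In the clock $\tau$ the angle $\theta$ has generator $\cL$, so $M$ is a local martingale
by \eqref{triangular} with $n=0$. Explicitly,
$$
\frac{dM}{M}=\frac16\cot\frac\theta2\,dX,\qquad
\frac{dN}{N}=\frac13(\cot\alpha+\cot\theta)\,dX,\qquad
\frac{d\langle M,N\rangle}{MN}=\frac{\xi^2-1}{24\sin^2\alpha}\,d\tau ,
$$
where the last equality uses \eqref{trig}. Next, by \eqref{trig} and \eqref{angles}, the
process $U:=\log\frac{\xi-1}{\xi+1}=\log\tan\frac\alpha2+\log\tan\frac\beta2$ satisfies
$$
dU=-\frac{dX}{\sin\alpha}
-\frac1{\sin\alpha}\br{\frac{\cot\alpha}{4}+\frac1{2\sin\theta}}d\tau .
$$
Since $\cot\theta+1/\sin\theta=\cot(\theta/2)$, the sum of the drift of $U$ and
$d\langle MN,U\rangle/(MN)$ is
$$
-\frac{3}{4\sin\alpha}\br{\cot\alpha+\cot\frac\theta2}d\tau
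=-\frac{3\,\xi}{4\sin^2\alpha}\,d\tau .
$$
Writing $\Psi(\xi)=f(U)$, we conclude that the drift of $H$ equals
$$
\frac{3MN}{4\sin^2\alpha}\br{f''-\xi f'+\frac{\xi^2-1}{18}f}d\tau .
$$
As $d\xi/dU=(\xi^2-1)/2$, the bracket is
$\frac14(\xi^2-1)\big((\xi^2-1)\Psi''+\frac29\Psi\big)$, which vanishes by \eqref{ODE}.
\end{proof}

Fix $\delta\in(0,\xi_0-1)$ so small that Lemma \ref{lemmaInd} applies and
$\Psi(1+\delta)>0$. Let $T$ be the time at which $L$ hits zero, that is, at which $u_1$
is swallowed. It is finite almost surely, because $L/\sqrt6$ is a Bessel process of
dimension $5/3$. Define
$$
\sigma:=T\wedge\inf\{t:\xi_t=1+\delta\}.
$$
The triangle inequality gives $a,b\ge(\xi-1)L/2$, so
\begin{equation}\label{sides}
a,\,b\ge\delta L/2\qquad\text{for }t<\sigma .
\end{equation}
When $w$ is swallowed, $b$ tends to $0$. Hence this does not happen before $\sigma$, nor
at $\sigma$ if $\sigma<T$.

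\begin{lemma}\label{lemmaStop}
For $t<\sigma$ one has $\rho_t\ge\rho_0e^{-4\pi/\delta}$ and
$\sin(\theta_t/2)\le1/(1+\delta)$. Furthermore,
$$
\E[N_\sigma]=N_0,\qquad
\E[M_\sigma N_\sigma;\,\sigma<T]=M_0N_0\,\frac{\Psi(\xi_0)}{\Psi(1+\delta)} .
$$
\end{lemma}

\begin{proof}
By \eqref{angles} and \eqref{sides}, $d\beta\le-\frac\delta4d\tau$ before $\sigma$. Since
$0<\beta<\pi$, this forces $\tau\le4\pi/\delta$, which is the first bound. The second
follows from $\xi\sin(\theta/2)\le1$, see \eqref{trig}.

These bounds, together with \eqref{sides} and the boundedness of $\Psi(\xi)/\xi^{1/3}$,
provide a deterministic constant $c$ such that
$$
|H|\le cN\quad\text{and}\quad N^3\le cR\qquad\text{for }t<\sigma .
$$
The maximal inequality for the positive local martingale $R$ gives
$\P[\sup_{t<\sigma}N_t>y]\le cR_0/y^3$. So $N$ and $H$ are dominated on $[0,\sigma)$ by
an integrable random variable, and optional stopping applies to both. On $\{\sigma=T\}$
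both tend to $0$ as $t\uparrow\sigma$, and on $\{\sigma<T\}$ we have
$H_\sigma=M_\sigma N_\sigma\Psi(1+\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmF}]
We first let $\varepsilon\to0$. Let $\cG_\varepsilon\in\cF_\sigma$ be the event that
$\sigma<T$, that neither of $p_\pm$ has been swallowed by time $\sigma$, and that
$g_\sigma(I_\varepsilon)$ is far from $[V_\sigma,W_\sigma]$. The hull at time $\sigma$ is
bounded and $g_\sigma(z)=z+o(1)$ at infinity. So on $\{\sigma<T\}$ the event
$\cG_\varepsilon$ holds for all small $\varepsilon$, and the cross-ratio of
$V_\sigma,W_\sigma,g_\sigma(p_+),g_\sigma(p_-)$ is asymptotic to
$L_\sigma(1/p_++1/|p_-|)$. The same holds at time $0$ with $L_0$ in place of $L_\sigma$.
By (M) and \eqref{Cardy},
$$
D_\varepsilon:=\1_{\cG_\varepsilon}\,
\frac{\P[E_\varepsilon\mid\cF_\sigma]}{\P[E_\varepsilon]}
\ \longrightarrow\ D:=\frac{N_\sigma}{N_0}\qquad\text{almost surely};
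$$
on $\{\sigma=T\}$ both sides vanish. Now
$\E D_\varepsilon=\P[\cG_\varepsilon\mid E_\varepsilon]\le1$, while $\E D=1$ by Lemma
\ref{lemmaStop}. Hence $\E|D_\varepsilon-D|\le2\,\E(D-D_\varepsilon)^+\to0$, and in
particular $\P[\cG_\varepsilon^c\mid E_\varepsilon]\to0$.

Put $Y_s:=h(\theta_\sigma,s+\log\rho_\sigma)$ on $\{\sigma<T\}$ and $Y_s:=0$ otherwise.
On $\cG_\varepsilon$ we have $\xi_\sigma=1+\delta$, so (M), \eqref{PA} and Lemma
\ref{lemmaInd} show that $\P[A_s\cap E_\varepsilon\mid\cF_\sigma]$ lies between
$Y_s\,\P[E_\varepsilon\mid\cF_\sigma]$ and $c(\delta)$ times this quantity. Therefore
$$
\E[Y_sD_\varepsilon]\le\P[A_s\mid E_\varepsilon]
\le c(\delta)\,\E[Y_sD_\varepsilon]+\P[\cG_\varepsilon^c\mid E_\varepsilon],
$$
and since $0\le Y_s\le1$,
\begin{equation}\label{squeeze}
\E[Y_sD]\le\liminf_{\varepsilon\to0}\P[A_s\mid E_\varepsilon]
\le\limsup_{\varepsilon\to0}\P[A_s\mid E_\varepsilon]\le c(\delta)\,\E[Y_sD].
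\end{equation}
The two middle terms do not depend on $\delta$ and differ by at most $c(\delta)-1$. So
they are equal, and the inner limit in \eqref{defF} exists. Denote it by $F(s)$.

Now let $s\to\infty$ with $\delta$ fixed. By Lemma \ref{lemma4pt},
$e^{\lambda s}Y_s\to K_4M_\sigma$ on $\{\sigma<T\}$. Define $\theta_*\in(0,\pi)$ by
$\sin(\theta_*/2)=1/(1+\delta)$. By Lemma \ref{lemmaStop} and the monotonicity of $h$ in
each variable,
$$
e^{\lambda s}Y_s\le e^{\lambda s}h(\theta_*,\,s+\log\rho_0-4\pi/\delta).
$$
The right-hand side is deterministic, and it is bounded in $s$ by Lemma \ref{lemma4pt}.
Dominated convergence and Lemma \ref{lemmaStop} give
$$
e^{\lambda s}\,\E[Y_sD]\longrightarrow
\frac{K_4}{N_0}\,\E[M_\sigma N_\sigma;\,\sigma<T]
=\frac{K_4M_0\Psi(\xi_0)}{\Psi(1+\delta)} .
$$
By \eqref{squeeze}, every limit point of $e^{\lambda s}F(s)$ lies between this number and
$c(\delta)$ times it. As $\delta\to0$, both $c(\delta)$ and $\Psi(1+\delta)$ tend to $1$.
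Hence $e^{\lambda s}F(s)\to K_4M_0\Psi(\xi_0)$, which is \eqref{product}.
\end{proof}

\section{The factorization formula}\label{Factorization}

The identity predicted in \cite{SKZ} and proved in \cite[Proposition 4.1]{BI} can be
read off from \eqref{product}. Let $u_3$ be finite again, and let $P_2(u_1,u_3)$,
$P_3(u_1,w)$ and $P_4(u_1,u_3,w)$ be the limits as $u_2\downarrow u_1$ of
$$
C(u_1,u_2,u_3),\qquad \lim_{s\to\infty}e^{\lambda s}\P[A_s],\qquad
C(u_1,u_2,u_3)\,F(u_1,u_2,u_3,w),
$$
respectively, each divided by $((u_2-u_1)/2)^{1/3}$.

\begin{proposition}
With $K_F=2K_3/\Phi(1)^2$, one has
$$
P_4(u_1,u_3,w)^2=K_F\,P_2(u_1,u_3)\,P_3(u_1,w)\,P_3(u_3,w).
$$
\end{proposition}

\begin{proof}
Formula \eqref{product} holds for finite $u_3$ with the M\"obius invariant form of
\eqref{defxi},
$$
\xi=\frac{|w-u_1|(u_3-u_2)+|w-u_2|(u_3-u_1)}{|w-u_3|(u_2-u_1)} .
$$
As $u_2\downarrow u_1$ we have $\theta\sim(u_2-u_1)\,\Im w/|w-u_1|^2$ and
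$\Psi(\xi)\sim(2\xi)^{1/3}/\Phi(1)$. Put $Q=K_4(2\,\Im w)^{-\lambda}(\Im w)^{1/3}$. Then
\eqref{ThreePt}, Lemma \ref{lemma4pt} and \eqref{product} give
$$
P_2=\frac{2^{1/3}K_3}{(u_3-u_1)^{2/3}},\qquad
P_3(u,w)=\frac{Q}{|w-u|^{2/3}},\qquad
P_4=\frac{P_2\,Q}{\Phi(1)}\br{\frac{2(u_3-u_1)}{|w-u_1||w-u_3|}}^{1/3},
$$
and the identity follows on squaring the last expression.
\end{proof}

\end{document}
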